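\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\RBMO}{\operatorname{RBMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[The John--Nirenberg inequality for RBMO]{A short proof of the John--Nirenberg inequality for RBMO on non-homogeneous metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

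\begin{document}

\begin{abstract}
Hyt\"onen's John--Nirenberg inequality for the regularised BMO space on a geometrically doubling, upper doubling metric measure space is given a short and self-contained proof. One covering argument shows that a fixed proportion of a level set is lost on passing to the next level. Neither a differentiation theorem nor a recursive construction of generations of balls is needed.
\end{abstract}

\maketitle

\section{Introduction}

The distribution function of a BMO function decays exponentially, by the theorem of John and Nirenberg \cite{JN}. For measures on $\R^n$ which only satisfy a growth bound $\mu(B(x,r))\leq Cr^d$, Tolsa \cite{Tolsa} found a space, $\RBMO(\mu)$, which retains this property and is suited to singular integrals; see also Nazarov, Treil and Volberg \cite{NTV}. Hyt\"onen \cite[Proposition~6.1]{Hytonen} extended the space and the inequality to upper doubling measures on geometrically doubling metric spaces. His theorem, which contains both Tolsa's and the one for doubling metric measure spaces, is the subject of this note.

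The proof in \cite{Hytonen} has two stages. First, a differentiation theorem along doubling balls is derived from a maximal inequality and the density of continuous functions. Then a stopping time construction is run in the given ball, restarted in a dilate of every selected ball, and so on through infinitely many generations. This second stage also draws on the existence of large doubling balls, and on the independence of $\RBMO(\mu)$ of the dilation parameter in its definition. On $\R^n$ there is a martingale approach as well, due to Conde-Alonso and Parcet \cite{CP}, which requires the construction of a suitable filtration.

All the auxiliary results just listed can be omitted, and so can the generations of balls. It will be shown directly that the level sets $E_n$ of $\abs{f-f_{B_0}}$, taken at equally spaced heights and suitably localised, satisfy
\begin{equation}\label{eq:idea}
  \mu(E_{n+1})\leq C\mu(E_n\setminus E_{n+1}),
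\end{equation}
which means geometric decay. The reason is that, as a doubling ball $Q$ shrinks to a point of $E_{n+1}$, the number $f_Q$ moves in bounded steps, and therefore cannot jump over the gap between two heights. If it reaches the middle of the gap, then half of that ball lies in $E_n\setminus E_{n+1}$. If it never does, then arbitrarily small balls have half of their mass outside $E_{n+1}$, and their contribution is negligible by the outer regularity of $\mu$. One application of the basic covering theorem handles both alternatives together.

Comparison of level sets is an old route to the classical inequality. In terms of rearrangements it goes back to Bennett, DeVore and Sharpley \cite{BDS}; related arguments on $\R^n$ are due to Lerner \cite{Lerner}, for non-doubling weights, and to Cwikel, Sagher and Shvartsman \cite{CSS}. The closest relative of \eqref{eq:idea} seems to be the distributional inequality of Aalto \cite{Aalto} for doubling metric measure spaces. He selects balls according to the density of the level set in them, using density points and the doubling of $\mu$. Here they are selected according to the value of $f_Q$. This is the stopping rule of \cite{Tolsa,Hytonen}, but applied at the height under consideration instead of at a fixed initial height. The treatment of the second alternative above is borrowed from the usual proof of Lebesgue's density theorem, and the passage from \eqref{eq:idea} to decay is the hole-filling device of Widman \cite{Widman}.

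Sections~\ref{sec:doubling} and~\ref{sec:RBMO} give the definitions and one short lemma each. These two lemmas are known, being versions of \cite[Lemmas 3.3 and 5.1]{Hytonen} with Euclidean origins in \cite{Tolsa}; they are proved in full, by essentially the original arguments. The inequality itself is stated and proved in Section~\ref{sec:JN}.

\subsection{Notation}\label{ss:notation}
Balls $B=B(x,r)=\{y\in X:d(x,y)<r\}$ come with a specified centre $c_B=x$ and radius $r_B=r$, and $aB:=B(x,ar)$. The set $\N$ contains $0$. Functions are taken to be Borel measurable, as they may be after a change on a null set. Only two textbook facts are used without proof.
\begin{itemize}
  \item \emph{The basic covering theorem} \cite[Theorem 1.2]{Heinonen}. In a metric space, any family of balls with bounded radii has a disjoint subfamily $\mathcal{G}$ such that the balls $5B$, $B\in\mathcal{G}$, cover the union of the original family.
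  \item \emph{Outer regularity} \cite[Theorem 2.2.2]{Federer}. If a Borel measure $\mu$ on a metric space is finite on balls and $E$ is a bounded Borel set, then $\inf\mu(O\setminus E)=0$, the infimum being over the open sets $O\supseteq E$.
\end{itemize}

\section{Doubling conditions and doubling balls}\label{sec:doubling}

The following two properties of $(X,d,\mu)$ are assumed from now on.

\begin{definition}
The metric space $(X,d)$ is \emph{geometrically doubling} if, for some $N$, each ball can be covered by at most $N$ balls of half its radius. The Borel measure $\mu$ is \emph{upper doubling} if there are a constant $C_\lambda$ and a function $\lambda:X\times(0,\infty)\to(0,\infty)$, non-decreasing in the second variable, with
\begin{equation*}
  \mu(B(x,r))\leq\lambda(x,r),\qquad\lambda(x,2r)\leq C_\lambda\lambda(x,r)\qquad(x\in X,\ r>0).
\end{equation*}
\end{definition}

Let $\sigma>1$ be given; it will be the dilation parameter in the definition of $\RBMO(\mu)$. Take the least $m\in\N$ with $2^m\geq\max\{5,\sigma\}$, and put
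\begin{equation*}
  \alpha:=2^m,\qquad\gamma:=\max\{N,C_\lambda\}^m,\qquad\beta:=2\gamma.
\end{equation*}
Thus a ball of radius $\alpha r$ can be covered by at most $\gamma$ balls of radius $r$, and $\lambda(x,\alpha r)\leq\gamma\lambda(x,r)$. A ball $B$ will be called \emph{doubling} if
\begin{equation*}
  \mu(\alpha B)<\beta\mu(B).
\end{equation*}
Since the inequality is strict, doubling balls have positive measure. For $s>0$ and $k\in\Z$, write $s_k:=\alpha^{-k}s$.

\begin{lemma}\label{lem:small}
Let $s>0$. For $\mu$-a.e.\ $x\in X$, the ball $B(x,s_k)$ is doubling for infinitely many $k\in\N$.
\end{lemma}

\begin{proof}
Fix $z\in X$. For $j,l\in\N$, let $V:=B(z,s_{-l})$, and let $Z$ be the set of those $x\in V$ for which no $B(x,s_k)$ with $k>j$ is doubling. It suffices to show that each of these countably many sets $Z$ is null. If $x\in Z$ and $k>j$, then
\begin{equation*}
  \mu(B(x,s_k))\leq\beta^{j-k}\mu(B(x,s_j))\leq\beta^{j-k}\mu(2V).
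\end{equation*}
Cover $V$ by at most $\gamma^{l+k+1}$ balls of radius $s_{k+1}$. Any of them which contains a point $x\in Z$ lies in $B(x,s_k)$. Hence $Z$ is contained in an open set of measure at most $\gamma^{l+k+1}\beta^{j-k}\mu(2V)=2^{-k}\gamma^{l+1}\beta^j\mu(2V)$, which tends to zero as $k\to\infty$.
\end{proof}

\section{RBMO and concentric balls}\label{sec:RBMO}

\begin{definition}
Let $f$ be integrable on every ball, and let $A>0$. A family of numbers $f_B$, one for each ball, is \emph{$A$-admissible} for $f$ if
\begin{equation}\label{eq:osc}
  \int_B\abs{f-f_B}\ud\mu\leq A\mu(\sigma B)
\end{equation}
for all balls $B$, and
\begin{equation}\label{eq:reg}
  \abs{f_B-f_{B'}}\leq A\Big\{1+\int_{2B'\setminus B}\frac{\ud\mu(y)}{\lambda(c_B,d(y,c_B))}\Big\}
\end{equation}
for all balls $B\subseteq B'$. The space $\RBMO(\mu)$ consists of the functions having such a family for some $A$, and $\Norm{f}{\RBMO}$ is the infimum of these $A$.
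\end{definition}

This is the definition of \cite{Hytonen}. The point of \eqref{eq:reg} is that $f_B$ changes by a bounded amount across a run of non-doubling balls, however long.

\begin{lemma}\label{lem:step}
Let $(f_B)$ be $A$-admissible, $x\in X$ and $s>0$. If $l<k$ and none of the balls $B(x,s_i)$ with $l<i<k$ is doubling, then $\abs{f_{B(x,s_k)}-f_{B(x,s_l)}}\leq 2\beta A$.
\end{lemma}

\begin{proof}
The numbers $\theta_i:=\mu(B(x,s_i))/\lambda(x,s_{i+1})$ satisfy $\theta_i\leq\gamma$ for all $i$, and $\theta_i\leq\gamma\beta^{-1}\theta_{i-1}=\frac12\theta_{i-1}$ for $l<i<k$. Splitting into the annuli $s_{i+1}\leq d(y,x)<s_i$ gives
\begin{equation*}
  \int_{B(x,2s_l)\setminus B(x,s_k)}\frac{\ud\mu(y)}{\lambda(x,d(y,x))}
  \leq\theta_{l-1}+\sum_{i=l}^{k-1}\theta_i\leq\gamma+2\gamma.
\end{equation*}
Now use \eqref{eq:reg} and $1+3\gamma\leq 2\beta$.
\end{proof}

\section{The John--Nirenberg inequality}\label{sec:JN}

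\begin{proposition}\label{prop:JN}
Suppose that $(X,d)$ is geometrically doubling and $\mu$ is upper doubling, and let $\varrho>1$. There is $c=c(N,C_\lambda,\sigma,\varrho)>0$ with the following property. If $(f_B)$ is $A$-admissible for $f\in\RBMO(\mu)$, then for all balls $B_0=B(x_0,r)$ and all $t\geq 0$,
\begin{equation*}
  \mu(\{x\in B_0:\abs{f(x)-f_{B_0}}>t\})\leq 2\mu(\varrho B_0)e^{-ct/A}.
\end{equation*}
\end{proposition}

In particular, for any family which realises the norm up to a factor $2$, one may replace $A$ by $\Norm{f}{\RBMO}$ after halving $c$. This is the form stated in \cite{Hytonen}. No relation between $\varrho$ and $\sigma$ is assumed.

\begin{proof}
Subtracting a constant from $f$ and from all the $f_B$, assume that $f_{B_0}=0$. Let $h\geq 1$ be the least integer with $\alpha^h\min\{1,\varrho-1\}\geq 5\varrho$, and put
\begin{equation*}
  s:=(\varrho-1)r,\qquad L:=4\gamma^hA\geq 2\beta A.
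\end{equation*}

\emph{The balls around a point.}
Let $x\in\varrho B_0$ and $Q_0:=B(x,s)$. If $B$ is either $Q_0$ or $B_0$, then $B\subseteq B':=2\varrho B_0$ and $2B'\subseteq B(c_B,5\varrho r)$, so the integral in \eqref{eq:reg} is at most $\lambda(c_B,5\varrho r)/\lambda(c_B,r_B)\leq\gamma^h$. Hence $\abs{f_{Q_0}}=\abs{f_{Q_0}-f_{B_0}}\leq 2A(1+\gamma^h)\leq L$.

List the doubling balls among $B(x,s_k)$, $k\geq1$, as $Q_1,Q_2,\ldots$ in order of decreasing radius. The list is infinite for a.e.\ $x$ by Lemma~\ref{lem:small}. Together with Lemma~\ref{lem:step}, the above gives
\begin{equation}\label{eq:chain}
  \abs{f_{Q_0}}\leq L,\qquad\abs{f_{Q_j}-f_{Q_{j-1}}}\leq L,\qquad r_{Q_j}\leq s_j\qquad(j\geq1).
\end{equation}
For a doubling ball $Q$, let $Q^*:=\{y\in Q:\abs{f(y)-f_Q}\leq L\}$. By \eqref{eq:osc} and Chebyshev's inequality, $\mu(Q\setminus Q^*)\leq AL^{-1}\mu(\sigma Q)\leq\frac12\mu(Q)$, and therefore
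\begin{equation}\label{eq:core}
  \mu(5Q)\leq\beta\mu(Q)\leq 2\beta\mu(Q^*).
\end{equation}

\emph{Comparison of two levels.}
The sets
\begin{equation*}
  E_n:=\{x\in B(x_0,r+s_n):\abs{f(x)}>3nL\},\qquad n\in\N,
\end{equation*}
decrease with $n$ and lie in $\varrho B_0$. The claim is that
\begin{equation}\label{eq:layer}
  \mu(E_{n+1})\leq 2\beta\mu(E_n\setminus E_{n+1}).
\end{equation}
Fix $n$ and an open set $O\supseteq E_{n+1}$. For each $x\in E_{n+1}$ whose list is infinite, select one of its balls $Q_j$, $j\geq1$, as follows.
\begin{enumerate}
  \item If $\abs{f_{Q_j}}>(3n+1)L$ for some $j$, take the first such $j$. As $\abs{f_{Q_j}}\leq(j+1)L$ by \eqref{eq:chain}, necessarily $j\geq n+1$, and so $Q_j\subseteq B(x_0,r+2s_{n+1})\subseteq B(x_0,r+s_n)$. By \eqref{eq:chain} and the minimality of $j$, also $\abs{f_{Q_j}}\leq(3n+2)L$. Thus $3nL<\abs{f}\leq(3n+3)L$ on $Q_j^*$, whence $Q_j^*\subseteq E_n\setminus E_{n+1}$.
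  \item Otherwise, take any $j\geq1$ so large that $Q_j\subseteq O$. Then $\abs{f}\leq(3n+2)L$ on $Q_j^*$, whence $Q_j^*\subseteq O\setminus E_{n+1}$.
\end{enumerate}
The selected balls cover almost all of $E_{n+1}$. Let $\mathcal{G}$ be the disjoint subfamily given by the basic covering theorem. It is countable, since its members have positive measure and lie in $2\varrho B_0$. By \eqref{eq:core} and disjointness,
\begin{equation*}
  \mu(E_{n+1})\leq\sum_{Q\in\mathcal{G}}\mu(5Q)\leq 2\beta\sum_{Q\in\mathcal{G}}\mu(Q^*)
  \leq 2\beta\big\{\mu(E_n\setminus E_{n+1})+\mu(O\setminus E_{n+1})\big\}.
\end{equation*}
Taking the infimum over $O$ proves \eqref{eq:layer}.

\emph{Conclusion.}
Adding $2\beta\mu(E_{n+1})$ to both sides of \eqref{eq:layer} gives $\mu(E_{n+1})\leq q\mu(E_n)$, where $q:=2\beta/(2\beta+1)\in(\frac12,1)$. With $n:=\lfloor t/(3L)\rfloor$, it follows that
\begin{equation*}
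  \mu(\{x\in B_0:\abs{f(x)}>t\})\leq\mu(E_n)\leq q^n\mu(\varrho B_0)\leq 2q^{t/(3L)}\mu(\varrho B_0).
\end{equation*}
This is the assertion, with $c=(12\gamma^h)^{-1}\log(1/q)$.
\end{proof}

Multiplying by $pt^{p-1}$ and integrating over $t>0$ yields the $L^p$ form of the inequality.

\begin{corollary}
In the situation of Proposition~\ref{prop:JN}, for every $p\in[1,\infty)$,
\begin{equation*}
  \int_{B_0}\abs{f-f_{B_0}}^p\ud\mu\leq 2\,\Gamma(p+1)\Big(\frac{A}{c}\Big)^p\mu(\varrho B_0).
\end{equation*}
\end{corollary}

For $p=1$ this is \eqref{eq:osc} with $\varrho$ in place of $\sigma$ and $2A/c$ in place of $A$. So the independence of $\RBMO(\mu)$ of its parameter, an ingredient of the proof in \cite{Hytonen}, is here a consequence.

\begin{remark}
Condition \eqref{eq:osc} entered only through \eqref{eq:core}. Proposition~\ref{prop:JN} therefore remains true for any measurable $f$ and numbers $f_B$ which satisfy \eqref{eq:reg} and
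\begin{equation*}
  \mu(\{y\in Q:\abs{f(y)-f_Q}>A\})\leq\tfrac12\mu(Q)
\end{equation*}
for all doubling balls $Q$. For earlier characterisations of $\RBMO(\mu)$ of this John--Str\"omberg type, see \cite{HYY,HMY}.
\end{remark}

\end{document}
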